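\documentclass[10pt, reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[A short proof of Ivanov's theorem on joins]
{A short proof of Ivanov's theorem on the join of two subgroups in a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H, K$ be finitely generated subgroups of a free group, both of infinite index in their generalized join $L$. Ivanov proved that $L$ maps onto a free group of rank 2 so that $H$ and $K$ are embedded and their generalized intersection is preserved. We give a short elementary proof. A counting argument selects a basis of $L$, and in this basis the epimorphism is given by one explicit formula.
\end{abstract}

\maketitle

\section{Introduction}

Questions about intersections of subgroups of a free group are often reduced to rank 2 by embedding the ambient group in a free group $F_2$ of that rank. An embedding, however, does not change the rank of the join of the subgroups. Ivanov \cite{Iv} showed that this rank can be brought down to 2 as well. The purpose of this article is to give a simpler proof of his theorem.

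For finitely generated subgroups $H, K$ of a free group $F$, choose one element from each double coset $HgK \subseteq F$ with $H \cap gKg^{-1} \ne 1$, and call the resulting set $S(H,K)$. This set is finite, see Walter Neumann \cite{WN}. The subgroup $\langle H, K, S(H,K) \rangle$ is the \emph{generalized join} of $H$ and $K$.

\begin{theorem}[Ivanov \cite{Iv}]\label{Th1}
Let $H, K$ be finitely generated subgroups of a free group $F$, both of infinite index in $L = \langle H, K, S(H,K) \rangle$. Then some epimorphism $\eta : L \to F_2$ has the following properties.
\begin{enumerate}
\item[(i)] It is injective on $H$ and on $K$.
\item[(ii)] It maps $S(H,K)$ bijectively onto a set that can serve as $S(\eta(H), \eta(K))$.
\item[(iii)] It maps $H \cap sKs^{-1}$ onto $\eta(H) \cap \eta(s)\eta(K)\eta(s)^{-1}$ for each $s \in S(H,K)$.
\end{enumerate}
\end{theorem}

The same argument gives the version for the ordinary join.

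\begin{corollary}[Ivanov \cite{Iv}]\label{Cor}
If finitely generated subgroups $H, K$ of a free group both have infinite index in $\langle H, K \rangle$, then some epimorphism $\zeta : \langle H, K \rangle \to F_2$ is injective on $H$ and on $K$ and satisfies $\zeta(H \cap K) = \zeta(H) \cap \zeta(K)$.
\end{corollary}

Our epimorphism is easy to describe. We find a basis $a, b, c_1, \dots, c_m$ of $L$ such that no nontrivial power of $a$ or $b$ is conjugate into $H$ or $K$. Then, for a large integer $N$, we set
\begin{equation}\label{formula}
\eta(a) = a, \qquad \eta(b) = b, \qquad \eta(c_i) = b^{Ni} a^{Ni} b^{Ni} \quad (1 \le i \le m).
\end{equation}

The only earlier proof we know of is that of \cite{Iv}. It lowers the rank of $L$ one unit at a time. Each step uses a sequence of modifications of Stallings graphs, each modification rests on an induction over vertices, and the step ends with a study of overlaps of words in a pullback graph. We keep Ivanov's plan, which is to isolate a letter $c$ by an automorphism $c \mapsto w_1 c w_2$ and then to replace it by a word that can be recognized from its long powers. The simplification comes from choosing $a$ and $b$ first, by the counting argument of Lemma~\ref{basis}. After that, powers of $b$ do the isolating and powers of $a$ serve as the recognizable words, for all the remaining letters at once. The three inductions, the foldings and the study of the pullback are no longer needed.

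Two other connections should be mentioned. The statement of Lemma~\ref{basis} can also be derived from a result of Bestvina, Feighn and Handel \cite{BFH}, by which a finitely generated subgroup of infinite index carries no leaf of the stable lamination of a fully irreducible automorphism. What we add there is the direct proof. The conclusions of Lemma~\ref{lift} are of the kind obtained by small cancellation theory by Ol'shanskii \cite{Ol} and Minasyan \cite[Theorem 1]{Mi}, whose quotients are hyperbolic but need not be free. We do not use these results.

\section{Preliminaries}

Let $L$ be a free group with a given basis. We identify its elements with reduced words, the empty word included, and write $\equiv$ for equality of words letter by letter. A nonempty word is \emph{positive} if no inverse of a basis element occurs in it.

The coset graph of a subgroup $H \le L$ has the cosets $Hg$ as vertices and, for each basis element $x$, an edge labeled $x$ from $Hg$ to $Hgx$. Traversed backwards, this edge reads $x^{-1}$. A path is determined by its label together with either one of its endpoints. The reduced words that belong to $H$ label closed paths at the vertex $H$, and the union of these paths is the \emph{Stallings graph} of $H$, see \cite{St}. The paths of a generating set of $H$ already cover this graph, so it is finite if $H$ is finitely generated.

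We will use the standard description of conjugating elements. If $u, v$ are nonempty cyclically reduced words and $u = gvg^{-1}$, then there are words $p, q$, with $q$ nonempty, and an integer $e$ such that
\begin{equation}\label{conj}
u \equiv pq, \qquad v \equiv qp, \qquad g = u^e p .
\end{equation}
Indeed, in the Cayley tree the axis of $v$ passes through $1$ and is carried by $g$ to the axis of $u$. So $g$ is a vertex of the latter axis, that is, $g = u^e p$ for a proper prefix $p$ of $u$, and then $v = p^{-1}up$.

\section{Three Lemmas}

Throughout this section, $L$ is any free group of finite rank $n = m+2 \ge 3$, and $H, K$ are finitely generated subgroups of infinite index in $L$.

\begin{lemma}\label{basis}
There is a basis $y_1, \dots, y_n$ of $L$ such that no nontrivial power of any $y_i$ is conjugate to an element of $H \cup K$.
\end{lemma}

\begin{proof}
Fix any basis $X$ of $L$, and let $B$ be the disjoint union of the Stallings graphs of $H$ and $K$ with respect to $X$. For a positive word $y$ over $X$, let $V_-(y)$ and $V_+(y)$ be the sets of initial and of terminal vertices of the paths in $B$ labeled $y$. Then $V_+(y) = V_-(y)\, y$, so these two finite sets have the same size.

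Among the bases $y_1, \dots, y_n$ of $L$ that consist of positive words over $X$, choose one that minimizes $\sum_i |V_-(y_i)|$. Let $i \ne j$. The positive word $y_iy_j$ can replace either $y_i$ or $y_j$ in this basis. By minimality, both of the inclusions
$$
V_-(y_iy_j) \subseteq V_-(y_i), \qquad V_+(y_iy_j) \subseteq V_+(y_j)
$$
are therefore equalities. The first equality says that every path labeled $y_i$ is followed by one labeled $y_j$. The second says that every path labeled $y_j$ is preceded by one labeled $y_i$. Thus
$$
V_+(y_i) = V_-(y_j) \quad \text{whenever } i \ne j .
$$
Since $n \ge 3$, it follows that all $2n$ sets $V_\pm(y_i)$ equal one set $U$. Now $Uy_i = U$ for every $i$, so $U$ is a finite $L$-invariant set of cosets. As $H$ and $K$ have infinite index, $U$ is empty. Hence no $y_i$ labels a path in $B$, and so no $y_i$ is a subword of a reduced word in $H \cup K$.

Suppose that $h \in H \cup K$ is conjugate to $y_i^e$, where we may take $e > 0$. The reduced form of $h^2$ is $xzzx^{-1}$ for some word $x$ and some cyclic permutation $z$ of $y_i^e$. This word contains $y_i$, a contradiction.
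\end{proof}

Consider a basis $a, b, d_1, \dots, d_m$ of $L$ and an integer $N \ge 1$. A \emph{block} is either a single letter $d_i^{\pm 1}$ or a word $a^e$ with $|e| < N$, possibly empty. A reduced word is \emph{sparse} if it has the form
$$
z_0\, b^{\pm 1} z_1\, b^{\pm 1} \cdots\, b^{\pm 1} z_\ell ,
$$
where $\ell \ge 0$, the signs are arbitrary and every $z_j$ is a block. Equivalently, it does not contain $a^{\pm N}$, and every neighbor of a letter $d_i^{\pm 1}$ in it is $b^{\pm 1}$. Subwords of sparse words are sparse.

\begin{lemma}\label{sparse}
For every finite set $T \subset L$, there are a basis $a, b, d_1, \dots, d_m$ of $L$ and an integer $N \ge 1$ for which all elements of $HTK$ are sparse.
\end{lemma}

\begin{proof}
Denote the basis of Lemma~\ref{basis} by $a, b, c_1, \dots, c_m$, and take words and Stallings graphs with respect to it. Let $M$ exceed the number of vertices in each of the graphs of $H$ and $K$ and the length of every word in $T$. A path labeled $a^M$ in either graph would visit some vertex, say $Hg$, twice. This would give $ga^eg^{-1} \in H$ with $e > 0$, contrary to Lemma~\ref{basis}. The same holds for $b$. So no reduced word in $H \cup T \cup K$ contains $a^{\pm M}$ or $b^{\pm M}$. The reduced form of a product of three reduced words is made up of one subword of each. Hence, for $N = 3M$, no reduced word in $HTK$ contains $a^{\pm N}$ or $b^{\pm N}$.

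Put $d_i = b^{-Ni} c_i b^{-Ni}$, so that $a, b, d_1, \dots, d_m$ is a basis of $L$. Writing $c_{-i} = c_i^{-1}$ and $d_{-i} = d_i^{-1}$, we have $c_i = b^{Ni} d_i b^{Ni}$ for negative $i$ too. Let
$$
w \equiv u_0 c_{i_1} u_1 \cdots c_{i_r} u_r
$$
be a reduced word in $HTK$, where the $u_j$ are words in $a^{\pm 1}, b^{\pm 1}$. If $r = 0$, then $w$ is sparse. If $r > 0$, set $i_0 = i_{r+1} = 0$. Then
\begin{equation}\label{rewrite}
w = v_0 d_{i_1} v_1 \cdots d_{i_r} v_r ,
\end{equation}
where $v_j$ is the reduced form of $b^{Ni_j} u_j b^{Ni_{j+1}}$.

If $u_j$ contains $a^{\pm 1}$, then fewer than $N$ letters of each of the two added powers of $b$ cancel. If $u_j \equiv b^e$, then $|e| < N$ and $v_j = b^{N(i_j + i_{j+1}) + e}$. This exponent can vanish only if $e = 0$ and $i_{j+1} = -i_j$, which is impossible because $w$ is reduced and $r>0$. In both cases $v_j$ is nonempty, does not contain $a^{\pm N}$, and has $b^{\pm 1}$ at each end where it meets a letter $d_i$. So the right side of \eqref{rewrite} is reduced and sparse.
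\end{proof}

\begin{lemma}\label{lift}
Given a basis $a, b, d_1, \dots, d_m$ of $L$ and an integer $N \ge 1$, let $\eta : L \to F_2 = \langle a, b \rangle$ be the epimorphism that fixes $a, b$ and sends $d_i$ to $a^{Ni}$.
\begin{enumerate}
\item[(a)] The map $\eta$ is injective on the set of sparse elements.
\item[(b)] Let $h, k$ be nontrivial elements of $L$ whose powers are all sparse. If $\eta(h) = g\eta(k)g^{-1}$ with $g \in F_2$, then $h = tkt^{-1}$ for some $t \in L$ with $\eta(t) = g$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Apply $\eta$ to a sparse word $w$ letter by letter. The letters $b^{\pm 1}$ are unchanged, and each block becomes a power of $a$. Different blocks give different powers, and only the empty block gives $a^0$. So the resulting word is reduced, and $w$ can be read off from it.

(b) If $h = xh'x^{-1}$ and $k = yk'y^{-1}$, then a solution $t'$ for $h'$, $k'$ and $\eta(x)^{-1}g\eta(y)$ gives the solution $t = xt'y^{-1}$ for $h$, $k$ and $g$. We may thus replace $h$ by any cyclically reduced conjugate. Its powers are still sparse, being subwords of powers of $h$. Such a conjugate contains $b^{\pm 1}$, because blocks have bounded length. The same applies to $k$. So we may assume that $h$ and $k$ are cyclically reduced and that each begins with $b^{\pm 1}$.

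Since $h^2$ and $k^2$ are sparse, the proof of (a) shows that $\eta(h)$ and $\eta(k)$ are also cyclically reduced and begin with $b^{\pm 1}$. By \eqref{conj},
$$
\eta(h) \equiv pq, \qquad \eta(k) \equiv qp, \qquad g = \eta(h)^e p ,
$$
with $q$ nonempty. As a prefix of $\eta(k)$, the word $q$ begins with $b^{\pm 1}$. Cutting $h$ just before the corresponding letter $b^{\pm 1}$, we obtain $h \equiv p'q'$ with $\eta(p') = p$ and $\eta(q') = q$. The sparse words $q'p'$ and $k$ have the same image, so $k = q'p'$ by (a). Hence $t = h^e p'$ is as required.
\end{proof}

\section{Proof of Theorem~\ref{Th1}}

Write $S = S(H,K)$. Since $S$ is finite, the free group $L$ has finite rank. It is not cyclic, for otherwise the index assumption would give $H = K = 1$, hence $S = \varnothing$ and $L = 1$, contrary to that same assumption. If $L$ has rank 2, any isomorphism $L \to F_2$ will do.

Suppose that the rank is at least 3. Apply Lemma~\ref{sparse} with $T = S \cup \{1\}$, and let $\eta$ be the epimorphism of Lemma~\ref{lift}. This is the map \eqref{formula}. By Lemma~\ref{lift}(a), it is injective on the set $HTK$, which contains $H$, $K$ and $HSK$. This proves (i).

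Let $s \in S$ and suppose that $\eta(h) = \eta(s)\eta(k)\eta(s)^{-1}$, where $h \in H$ and $k \in K$. The elements $hs$ and $sk$ of $HSK$ have the same image, so they are equal. Thus $h \in H \cap sKs^{-1}$, which proves (iii).

By injectivity on $HSK$, distinct elements $s \in S$ give distinct double cosets $\eta(H)\eta(s)\eta(K)$. The corresponding intersections $\eta(H) \cap \eta(s)\eta(K)\eta(s)^{-1}$ are nontrivial by (i). Conversely, let $g \in F_2$ and suppose that $\eta(h) = g\eta(k)g^{-1} \ne 1$ for some $h \in H$ and $k \in K$. Lemma~\ref{lift}(b) gives $t \in L$ with $h = tkt^{-1}$ and $\eta(t) = g$. Then $H \cap tKt^{-1} \ne 1$, so $t \in HsK$ for some $s \in S$, and $g \in \eta(H)\eta(s)\eta(K)$. This proves (ii). \qed

\smallskip

\emph{Proof of Corollary~\ref{Cor}.} As above, we may assume that $\langle H, K \rangle$ has rank at least 3. Lemmas~\ref{sparse} and~\ref{lift}(a), applied to this group with $T = \{1\}$, give an epimorphism $\zeta : \langle H, K \rangle \to F_2$ that is injective on $H \cup K$. Such a map satisfies $\zeta(H \cap K) = \zeta(H) \cap \zeta(K)$. \qed

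\begin{thebibliography}{9}

\bibitem{BFH} M. Bestvina, M. Feighn and M. Handel, \emph{Laminations, trees, and irreducible automorphisms of free groups}, Geom. Funct. Anal. \textbf{7} (1997), 215--244.

\bibitem{Iv} S. V. Ivanov, \emph{On rank of the join of two subgroups in a free group}, arXiv:1608.00617 (2016).

\bibitem{Mi} A. Minasyan, \emph{On residualizing homomorphisms preserving quasiconvexity}, Comm. Algebra \textbf{33} (2005), 2423--2463; arXiv:math/0406126.

\bibitem{WN} W. D. Neumann, \emph{On intersections of finitely generated subgroups of free groups}, Groups---Canberra 1989, Lecture Notes in Math. \textbf{1456}, Springer, 1990, 161--170.

\bibitem{Ol} A. Yu. Ol'shanskii, \emph{On residualing homomorphisms and $G$-subgroups of hyperbolic groups}, Internat. J. Algebra Comput. \textbf{3} (1993), 365--409.

\bibitem{St} J. R. Stallings, \emph{Topology of finite graphs}, Invent. Math. \textbf{71} (1983), 551--565.

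\end{thebibliography}

\end{document}
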